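\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Extremal metrics on toric surfaces, Green functions\\ and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the projective plane and the Hirzebruch surfaces are the only compact smooth toric surfaces all of whose extremal K\"ahler metrics have a closed form. On every other toric surface there is a connected component of the cone of extremal classes whose very general member is differentially transcendental in all local coordinates. Such a metric has no finite expression by elementary, hypergeometric, abelian or Painlev\'e functions. The proof uses two degenerations which preserve the order and the degree of an algebraic differential equation. They lead to a series of Bessel functions whose frequencies generate an infinite extension of $\dQ$. We also obtain metrics of constant scalar curvature without closed form on the del Pezzo surface of degree six.
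\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the question of whether the extremal K\"ahler metrics of a compact toric surface can be written down. When Calabi introduced these metrics in \cite{Ca1}, he constructed one in every K\"ahler class of every Hirzebruch surface. By the work of Guillemin and Abreu (\cite{Gui}, \cite{Ab1}), a toric K\"ahler metric is encoded by a convex function on the moment polygon, and extremality is a fourth order equation for this function. In these coordinates Calabi's metrics have rational coefficients.

Formulas have since been found in many related situations. Triangles carry the Bochner-flat orbifold metrics of Bryant (\cite{Br}). Quadrilaterals were treated by Legendre (\cite{Le}) and by Apostolov, Calderbank and Gauduchon (\cite{ACG}). For unbounded polygons there are explicit scalar-flat metrics with any number of edges (\cite{CS}, \cite{AS}). For compact polygons with five or more edges, the existence problem is understood in terms of the stability theory initiated by Donaldson in \cite{Do}, but no formula is known. The best known examples are Siu's K\"ahler-Einstein metric on the del Pezzo surface of degree six (\cite{Siu}) and the conformally Einstein metric of Chen, LeBrun and Weber in degree seven (\cite{CLW}). Such metrics have been studied numerically (\cite{DHHKW}, \cite{BD}; see also \cite{BHHPW} for recent work on Siu's metric). As far as we know, it has remained open whether Calabi's solution has a counterpart on any toric surface with $b_2\geq 3$.

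We prove that it has none, for a very generous notion of formula. An analytic function is called \emph{differentially algebraic} if it generates, together with all its partial derivatives, a field of finite transcendence degree. This class contains the algebraic and the elementary functions, the solutions of algebraic ordinary differential equations, the abelian functions and the solutions of holonomic systems, hence all hypergeometric functions and period integrals. It is stable under algebraic operations, composition, inversion of maps and integration of closed $1$-forms. We say that a metric has a \emph{closed form} if its coefficients are differentially algebraic in some local chart, on which we impose no condition. Our main result is that each toric surface with $b_2\geq 3$ has a non-empty open set of extremal classes in which almost no metric has a closed form.

The paper is organized as follows. In section \ref{sec:Potentials} we recall the toric formalism and reduce the problem to the vanishing of one of countably many Wronskians (lemma \ref{lem:Wronski}). Each Wronskian vanishes on an analytic set of K\"ahler classes (proposition \ref{prop:Analytic}), so that it can be tested at the boundary of the K\"ahler cone. In section \ref{sec:Blowup} we let an exceptional curve shrink, and we identify the first order term of the metric with a Green function of the Lichnerowicz operator (proposition \ref{prop:FirstOrder}). In section \ref{sec:Adiabatic} we compute the limit of this Green function when the base of a Hirzebruch surface becomes large (proposition \ref{prop:Adiabatic}), and we show that the limit satisfies no algebraic differential equation (corollary \ref{cor:Limit}). Section \ref{sec:Main} contains the main result (theorem \ref{theo:Main}).

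Several of the techniques come from earlier work. That a Green function governs the first correction of an extremal metric under blowing up is the basis of the gluing constructions in \cite{APS} and \cite{Sz}. We take from \cite{APS} only the convergence of the metrics, and derive the first order statement that we need from the integration by parts and convexity arguments of \cite{Do}. Proposition \ref{prop:Analytic} is an analytic version of the openness theorem of LeBrun and Simanca (\cite{LS}). Lemma \ref{lem:Ostrowski} adapts to Bessel functions the argument by which Ostrowski (\cite{Os}) proved the differential transcendence of Dirichlet series.

Finally, let us say what is not proved. The method applies to very general members of a family, so it does not decide the case of an individual metric such as that of \cite{Siu} or \cite{CLW}. If the set of extremal classes is disconnected, we treat only those components which are reached by small blow-ups. Infinite series are not excluded either; for an explicit representation of this kind in the Ricci-flat setting, see \cite{FLXY}.

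\section{Extremal potentials and differentially algebraic metrics}
\label{sec:Potentials}

In this section we fix the notation and state the known results that will be used. We then express the existence of a closed form by equations which are preserved under limits and depend analytically on the K\"ahler class.

\subsection{Symplectic potentials and the Lichnerowicz operator}

Let $X$ be a compact smooth toric surface. Its K\"ahler classes correspond to the Delzant polygons $P=\{\ell_j\geq 0\}\subset\dR^2$ with the fan of $X$, up to translation. Here the $\ell_j$ are affine functions with primitive integral differentials. We write $(x,y)$ for lattice coordinates and $P^\circ$ for the interior, and we identify torus invariant smooth functions on $X$ with smooth functions on $P$. Integrals over $\partial P$ are taken with respect to lattice length. We write $\chi''$ for the Hessian of a function $\chi$, and $\dv^2T=\sum\partial_i\partial_jT^{ij}$ for a symmetric tensor $T$.

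A \emph{potential} is a function $u=\sum\ell_j\log\ell_j+(\text{smooth on }P)$ such that $u''>0$ on $P^\circ$ and such that $\det u''\cdot\prod\ell_j$ is smooth and positive on $P$. It defines an invariant K\"ahler metric, which in action-angle coordinates is given, up to constant factors, by the two blocks $u''$ and $H=(u'')^{-1}$ (see \cite{Ab2}). The tensor $H$ is smooth on $P$, and along the $j$-th edge one has
\begin{equation}\label{eq:Boundary}
H(d\ell_j,\cdot)=O(\ell_j),\qquad H(d\ell_j,d\ell_j)=\ell_j+O(\ell_j^2).
\end{equation}
The scalar curvature is a constant multiple of $S(u)=-\dv^2H$. If $\chi$ is smooth on $P$, or if $\chi=u$, then (see \cite[section 3.3]{Do})
\begin{equation}\label{eq:Parts}
\int_P\tr(H\chi'')=\int_{\partial P}\chi-\int_PS(u)\chi .
\end{equation}
The potential is \emph{extremal} if $S(u)$ is affine. Then $S(u)$ is the unique affine function $S_P$ with $\int_PS_P\chi=\int_{\partial P}\chi$ for all affine $\chi$, and $u$ is real analytic on $P^\circ$ by elliptic regularity.

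For any potential, put
$$
\cL\chi=\dv^2(H\chi''H),\qquad \langle\chi,\varphi\rangle=\int_P\tr(H\chi''H\varphi''),\qquad\|\chi\|^2=\langle\chi,\chi\rangle .
$$
By \eqref{eq:Boundary} we have $\langle\chi,\varphi\rangle=\int_P\varphi\,\cL\chi$ for smooth $\chi,\varphi$. Up to a constant, $\cL$ is the Lichnerowicz operator of $X$ acting on invariant functions. It is elliptic on $X$, and its kernel consists of the affine functions. For a set $\Sigma$ of vertices, the \emph{Green function} $\Gamma$ is the invariant distribution orthogonal to the affine functions which satisfies
\begin{equation}\label{eq:Green}
\int_P\Gamma\,\cL\chi=\sum_{p\in\Sigma}\chi(p)\qquad\text{for all smooth $\chi$ orthogonal to the affine functions.}
\end{equation}
It is smooth outside $\Sigma$.

Fix a point $o\in P^\circ$, and call a convex function $u$ \emph{normalized} if $u\geq u(o)=0$. Such a function increases along the rays from $o$. With $P^t=o+t(P-o)$, this gives
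\begin{equation}\label{eq:Ray}
\int_{P\setminus P^t}u\leq (1-t)\max_j\ell_j(o)\int_{\partial P}u\qquad(0\leq t\leq1).
\end{equation}
Choose a smooth function $r$ on $P$ which is positive outside $\Sigma$ and which, near each $p\in\Sigma$, is the sum of the two $\ell_j$ vanishing at $p$. For small $\varepsilon>0$, the polygon $P_\varepsilon=\{r\geq\varepsilon\}$ defines a K\"ahler class on the blow-up of $X$ at the fixed points in $\Sigma$.

\begin{theorem}\label{theo:Known}
\begin{enumerate}
\item \textup{(\cite{Ca2}, \cite{Gua})} Up to an automorphism of $X$, each extremal metric is given by an extremal potential. This potential is determined by $P$ up to an affine function.
\item \textup{(\cite{CLS}, \cite{CC}, \cite{He}; see \cite{Ap})} $P$ has an extremal potential if and only if there is $\delta>0$ such that $\int_PS_Pu\leq(1-\delta)\int_{\partial P}u$ for all continuous normalized convex functions $u$.
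\item \textup{(\cite{APS})} If $P$ has an extremal potential, then so has $P_\varepsilon$ for all small $\varepsilon$. The invariant extremal metrics can be chosen to converge, as $\varepsilon\to0$, smoothly on compact sets away from the exceptional curves to the given metric on $X$.
\end{enumerate}
\end{theorem}

We will use point 3 in the following form: the normalized extremal potentials satisfy
\begin{equation}\label{eq:Conv}
u_\varepsilon\longrightarrow u_0\quad\text{in }C^\infty_{loc}(P^\circ).
\end{equation}
Indeed, the Legendre transforms $\psi_\varepsilon$ of suitable extremal potentials are K\"ahler potentials on the open orbit, and point 3 says that $\psi_\varepsilon''\to\psi_0''$ in $C^\infty_{loc}(\dR^2)$. Any limit of $\nabla\psi_\varepsilon-\nabla\psi_0$ is then a constant $c$ with $P^\circ+c\subset P$, so that $c=0$. This implies \eqref{eq:Conv}.

\subsection{Wronskians and analytic families}

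\begin{definition}
\begin{enumerate}
\item A Riemannian metric has a \emph{closed form} if there is a connected local chart in which its coefficients are real analytic and generate, together with their partial derivatives of all orders, a field of finite transcendence degree over $\dR$.
\item For a smooth function $f(x,y)$ and $N\geq1$, let $W_N(f)$ be the Wronskian with respect to $x$ of all monomials of degree at most $N$ in $f,\partial_xf,\ldots,\partial_x^Nf$.
\end{enumerate}
\end{definition}

If $f$ is analytic, then $W_N(f)$ vanishes on a horizontal segment if and only if $f$ satisfies there a non-trivial autonomous polynomial differential equation of order and degree at most $N$. An equation with coefficients in $\dR[x]$ implies an autonomous one, by elimination of $x$. The condition $W_N(f)\equiv0$ is preserved under $C^\infty_{loc}$-limits. Moreover, if $a$ and $b$ depend only on $y$, then the substitution $f\mapsto af+b$ acts triangularly on the monomials, so that
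\begin{equation}\label{eq:Affine}
W_N(af+b)=a^{m}\,W_N(f)
\end{equation}
for an integer $m$ depending only on $N$. We will apply $W_N$ to the component $H^{yy}=H(dy,dy)$, which up to a constant is the squared length of a Killing field.

\begin{lemma}\label{lem:Wronski}
If the metric of an extremal potential has a closed form, then $W_N(H^{yy})\equiv0$ on $P^\circ$ for some $N$.
\end{lemma}
\begin{proof}
We may shrink the chart so that it lies in the open orbit. Let $\omega$ be the K\"ahler form and let $\xi_1,\xi_2$ generate the torus action. We have $\nabla\omega=0$, the tensor $\nabla\nabla\xi_i$ is a contraction of the curvature with $\xi_i$, and $dx,dy$ are contractions of $\omega$ with $\xi_1,\xi_2$. Hence $x$, $y$ and the components of $\omega,\xi_i,\nabla\xi_i$ are analytic in the chart. If we adjoin these finitely many functions to the field of the definition, we obtain a field $\cF$ of finite transcendence degree which is again stable under partial derivatives.

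The field $\cF$ contains $H^{yy}$. It also contains the components of the vector field $V$ in the span of $\operatorname{grad}x$ and $\operatorname{grad}y$ with $dx(V)=1$ and $dy(V)=0$. Since $V$ acts as $\partial_x$ on functions of $(x,y)$, all $\partial_x^kH^{yy}$ lie in $\cF$. They are therefore algebraically dependent, so that some $W_N(H^{yy})$ vanishes on an open set. By analyticity it vanishes on $P^\circ$.
\end{proof}

Let $\cE(X)\subset H^2(X,\dR)$ be the set of classes which contain an extremal metric, and put
$$
Z_N(X)=\{a\in\cE(X)\mid W_N(H^{yy})\equiv0\text{ for the extremal potential of }a\}.
$$
We call a subset of a real analytic manifold \emph{thin} if it is closed and locally contained in the zero set of a non-zero analytic function. A countable union of thin sets is meagre and has measure zero. A property holds for \emph{very general} points if it holds outside such a union.

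\begin{proposition}\label{prop:Analytic}
The set $\cE(X)$ is open. If $U\subset\cE(X)$ is a connected open subset of an affine subspace, then $Z_N(X)\cap U$ is either equal to $U$ or thin in $U$.
\end{proposition}
\begin{proof}
Let $\omega_{a_0}$ be an invariant extremal K\"ahler form. Extend it to a family of invariant K\"ahler forms $\omega_a\in a$ depending affinely on $a$. For a small invariant function $\varphi\in C^{k+4,\alpha}(X)$, we can choose the moment map $\mu_{a,\varphi}$ of $\omega_a+dd^c\varphi$ to be affine in $(a,\varphi)$. Let $b$ run through the affine functions on $\dR^2$. The map
$$
(a,\varphi,b)\longmapsto\operatorname{Scal}(\omega_a+dd^c\varphi)-b\circ\mu_{a,\varphi}
$$
to the invariant functions of class $C^{k,\alpha}$ is real analytic. At the given solution, its derivative with respect to $\varphi$ is a non-zero multiple of $\cL$. If we restrict $\varphi$ to the orthogonal complement of $\ker\cL$, then the derivative with respect to $(\varphi,b)$ is an isomorphism. The analytic implicit function theorem yields extremal metrics for all $a$ near $a_0$, which depend analytically on $a$ in the $C^k$-norm.

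For a fixed point $q$ of the open orbit, the value of $W_N(H^{yy})$ at $q$ is a rational expression in a finite jet of the metric at $q$. For large $k$ it is therefore analytic in $a$. So $Z_N(X)$ is locally the common zero set of a family of analytic functions, and the identity theorem gives the result.
\end{proof}

\section{Blow-ups and Green functions}
\label{sec:Blowup}

Throughout this section, $P$ has a normalized extremal potential $u_0$, and $X'$ is the blow-up of $X$ at a set $\Sigma$ of fixed points. We first show that the small blow-ups of a connected family of extremal classes form a connected family. Then we compute the derivative of $u_\varepsilon$ at $\varepsilon=0$.

\begin{lemma}\label{lem:Uniform}
There is a continuous function $\varepsilon_0:\cE(X)\to\dR_{>0}$ such that $P_\varepsilon$ has an extremal potential whenever $0<\varepsilon<\varepsilon_0(P)$.
\end{lemma}
\begin{proof}
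By a partition of unity it suffices to find $\varepsilon_0$ locally. If this is impossible, then there are polygons $Q_i$ without extremal potential, obtained from $P$ by moving the edges and cutting the corners by amounts tending to zero. By theorem \ref{theo:Known}, 2., there are normalized convex functions $u_i$ with $\int_{\partial Q_i}u_i=1$ and $\int_{Q_i}S_{Q_i}u_i\geq1-1/i$. By \eqref{eq:Ray}, the $u_i$ are bounded in $L^1$ and have uniformly small integrals near the boundary. A subsequence thus converges locally uniformly to a normalized integrable convex function $u$ on $P^\circ$. Since $S_{Q_i}\to S_P$, we have $\int_PS_Pu\geq1$.

For $t<1$, the function $u^t(p)=u(o+t(p-o))$ is continuous on $P$. Monotonicity along rays and Fatou's lemma give $\int_{\partial P}u^t\leq1$. Hence $\int_PS_Pu^t\leq1-\delta$, and we get a contradiction for $t\to1$.
\end{proof}

The main result of this section is the following. We write $H_\varepsilon=(u_\varepsilon'')^{-1}$ and $S_\varepsilon=S_{P_\varepsilon}$, while $\cL$ and $\Gamma$ refer to $u_0$.

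\begin{proposition}\label{prop:FirstOrder}
We have $\varepsilon^{-1}(H_\varepsilon-H_0)\to-H_0\Gamma''H_0$ in $C^\infty_{loc}(P^\circ)$ as $\varepsilon\to0$.
\end{proposition}

For the proof we compare $u_\varepsilon$ with
$$
v=v_\varepsilon=u_0+(r-\varepsilon)\log(r-\varepsilon)-r\log r,
$$
which is modelled on the Burns metric near $\Sigma$. This requires two lemmas.

\begin{lemma}\label{lem:Model}
\begin{enumerate}
\item For small $\varepsilon$, the function $v$ is a potential on $P_\varepsilon$. Its inverse Hessian is $H_v=H_0-\varepsilon T_\varepsilon$, where
$$
|\partial^\beta T_\varepsilon|\leq C_\beta r^{-|\beta|},\qquad|\dv^2T_\varepsilon|\leq C/r
$$
uniformly in $\varepsilon$. Outside $\Sigma$, the tensors $T_\varepsilon$ converge smoothly to $T_0=H_0\lambda''H_0$, where $\lambda=-\log r$.
\item Let $e=O(1/r)$ be the function $\dv^2T_0$ on $P\setminus\Sigma$. Then for all smooth $\chi$ we have
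$$
\int_P\lambda\,\cL\chi=\langle\lambda,\chi\rangle=\sum_{p\in\Sigma}\chi(p)+\int_Pe\chi .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Away from $\Sigma$, the function $(v-u_0)/\varepsilon$ converges smoothly to $\lambda-1$, and the assertions are clear. Near $p\in\Sigma$ we use the two edge functions as coordinates, and we let $E$ be the Euler vector field. By \eqref{eq:Boundary},
$$
B:=H_0(dr,\cdot)=E+O(r^2),\qquad H_0(dr,dr)=r+q,\quad q=O(r^2),
$$
with smooth remainders. We have $v''=u_0''+\frac{\varepsilon}{r(r-\varepsilon)}dr^2$. Hence
$$
\det v''=\det u_0''\cdot\frac{r^2+\varepsilon q}{r(r-\varepsilon)},\qquad T_\varepsilon=\frac{B\otimes B}{r^2+\varepsilon q}.
$$
So $v$ is a potential, and only the bound on $\dv^2T_\varepsilon$ remains to be checked. Let $q_2$ be the quadratic Taylor polynomial of $q$ and put $h=(r^2+\varepsilon q_2)^{-1}$. The derivatives of order $k$ of $T_\varepsilon-hE\otimes E$ are $O(r^{1-k})$. Moreover $\dv^2(hE\otimes E)=(E+2)(E+3)h=0$, because $h$ is homogeneous of degree $-2$.
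\item Integrate by parts on $\{r\geq\rho\}$. By \eqref{eq:Boundary}, only the segments $r=\rho$ give boundary terms, and each has length $\rho$. In the first equality these terms tend to zero, since $H_0\chi''H_0$ vanishes to second order at $\Sigma$. In the second equality the term near $p$ is
$$
\int_{r=\rho}\big(\chi\,(\dv T_0)(dr)-T_0(dr,d\chi)\big).
$$
As $T_0$ is bounded and $\dv T_0=E/r^2+O(1)$, it tends to $\chi(p)$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:Mass}
Put $w=u_\varepsilon-v$. Then $M_\varepsilon:=\int_{P_\varepsilon}|w|/r$ tends to zero.
\end{lemma}
\begin{proof}
Formula \eqref{eq:Parts} with $\chi=u_\varepsilon$ reads
\begin{equation}\label{eq:Total}
\int_{\partial P_\varepsilon}u_\varepsilon=2\operatorname{vol}(P_\varepsilon)+\int_{P_\varepsilon}S_\varepsilon u_\varepsilon .
\end{equation}
Split the last integral along the boundary of $(P_\varepsilon)^t$, with $t$ close to $1$. The inner part is bounded by \eqref{eq:Conv}, and by \eqref{eq:Ray} the outer part is at most half of the left hand side. So the left hand side is bounded. Using \eqref{eq:Ray} and \eqref{eq:Conv} once more, we get $\int_{P_\varepsilon}|u_\varepsilon-u_0|\to0$. Then \eqref{eq:Total} gives $\int_{\partial P_\varepsilon}u_\varepsilon\to\int_{\partial P}u_0$.

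By monotonicity along rays, $\liminf u_\varepsilon\geq u_0$ on $\partial P\setminus\Sigma$. Fatou's lemma on $\partial P\cap\{r\geq\rho\}$ now shows that
$$
\limsup_{\varepsilon\to0}\int_{\partial P_\varepsilon\cap\{r\leq\rho\}}u_\varepsilon\leq\int_{\partial P\cap\{r\leq\rho\}}u_0\leq C\rho .
$$
On a segment $r=\mathrm{const}$, the mean of the convex function $u_\varepsilon$ is at most the mean of its two end values. Therefore $\limsup\int_{\varepsilon\leq r\leq\rho}u_\varepsilon/r\leq C\rho$. Since $v-u_0\to0$ uniformly, we obtain $\limsup M_\varepsilon\leq C\rho$ for every small $\rho$.
\end{proof}

\begin{proof}[Proof of the proposition]
Put $e_\varepsilon=(S(v)-S_\varepsilon)/\varepsilon=\dv^2T_\varepsilon-(S_\varepsilon-S_0)/\varepsilon$. The affine function $S_\varepsilon$ depends smoothly on $\varepsilon\geq0$. Hence $|e_\varepsilon|\leq C/r$, and $e_\varepsilon$ converges pointwise to the sum of $e$ and an affine function. Subtracting the identities \eqref{eq:Parts} for $u_\varepsilon$ and for $v$, we find for smooth $\chi$ that
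\begin{equation}\label{eq:Difference}
\int_{P_\varepsilon}\tr\big((H_\varepsilon-H_v)\chi''\big)=\varepsilon\int_{P_\varepsilon}e_\varepsilon\chi .
\end{equation}
We have
$$
H_\varepsilon-H_v=-H_vw''H_\varepsilon=-H_vw''H_v+Q,\qquad Q=H_vw''H_\varepsilon w''H_v\geq0,
$$
and $\tr(Qv'')=-\tr((H_\varepsilon-H_v)w'')$. The function $w$ is smooth on $P_\varepsilon$, and $v''$ is uniformly bounded below because $H_v$ is bounded. So \eqref{eq:Difference} with $\chi=w$ gives
$$
\int_{P_\varepsilon}\tr Q\leq C\int_{P_\varepsilon}\tr(Qv'')\leq C\varepsilon M_\varepsilon .
$$

Now let $\varphi\in C^\infty_c(P^\circ)$ be orthogonal to the affine functions. Let $\chi\in C^\infty(P)$ be the solution of $\cL\chi=\varphi$ which is orthogonal to them as well. Write $\cL_v$ for the operator of the potential $v$. Since $H_0$ vanishes at $\Sigma$, lemma \ref{lem:Model}, 1. yields
$$
|\cL_v\chi-\varphi|\leq C(\varepsilon/r+\varepsilon^2/r^2)\leq 2C\varepsilon/r\qquad\text{on }P_\varepsilon .
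$$
Inserting the last two estimates into \eqref{eq:Difference}, we obtain
$$
\frac1\varepsilon\int w\varphi=-\int_{P_\varepsilon}e_\varepsilon\chi+O(M_\varepsilon)\longrightarrow-\int_Pe\chi .
$$
On the other hand, $\varepsilon^{-1}\int(v-u_0)\varphi\to\int\lambda\varphi$. By lemma \ref{lem:Model}, 2. and \eqref{eq:Green}, the sum of the two limits is $\int\Gamma\varphi$. Hence, after adding suitable affine functions, the quotients $g_\varepsilon=(u_\varepsilon-u_0)/\varepsilon$ converge to $\Gamma$ as distributions on $P^\circ$.

Finally, $g_\varepsilon$ solves the linear elliptic equation $\dv^2(H_0g_\varepsilon''H_\varepsilon)=(S_\varepsilon-S_0)/\varepsilon$. Its coefficients and its right hand side converge in $C^\infty_{loc}(P^\circ)$, by \eqref{eq:Conv}. A convergent sequence of distributions is locally bounded in some Sobolev norm of negative order. Interior elliptic estimates therefore give $g_\varepsilon\to\Gamma$ in $C^\infty_{loc}(P^\circ)$. The claim follows from $\varepsilon^{-1}(H_\varepsilon-H_0)=-H_0g_\varepsilon''H_\varepsilon$.
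\end{proof}

\section{Hirzebruch surfaces and Bessel series}
\label{sec:Adiabatic}

We now study the Green function of Calabi's metrics. When the base of the ruling becomes large, a neighborhood of a fibre approaches $\dC\times\dP^1$, where the variables separate. We show that a suitable second derivative of the Green function converges, and that the limit is differentially transcendental.

\subsection{The limit of the Green function}

Fix $n\in\dZ$. For $L>\max(0,-n)$, put
$$
\sigma=L+ny,\qquad P(L)=\{0\leq y\leq1,\;0\leq x\leq\sigma\},\qquad s=x/\sigma,\qquad Y=\partial_y+ns\,\partial_x .
$$
Up to scale, these are the polygons of the Hirzebruch surface $\mathbb F_{|n|}$. Since both signs of $n$ are allowed, any given fixed point can be taken to correspond to the vertex $(0,0)$. Calabi's potential (\cite{Ca1}, \cite{Ab1}) is
$$
x\log x+(\sigma-x)\log(\sigma-x)-\sigma\log\sigma+h(y),\qquad h''=1/\Theta_L,
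$$
where
$$
\Theta_L=\Theta+\frac{c}{\sigma}\,\Theta^2,\qquad\Theta=y(1-y),\qquad c=\frac{n^2(1-n-2L)}{n^2+6nL+6L^2}.
$$
Its inverse Hessian is
\begin{equation}\label{eq:Calabi}
H_L=x(1-s)\,\partial_x\otimes\partial_x+\Theta_L\,Y\otimes Y,
\end{equation}
and one checks that $S=(2-(\sigma\Theta_L)'')/\sigma$ is affine. Notice that $H_L^{yy}=\Theta_L$ does not depend on $x$.

Let $\Sigma$ consist of $(0,0)$ and possibly of one vertex on the edge $x=\sigma$. We mark the objects attached to $H_L$ by the index $L$, and we put $f_L=\Gamma_L''(Y,Y)$, so that
\begin{equation}\label{eq:Component}
(H_L\Gamma_L''H_L)^{yy}=\Theta_L^2f_L .
\end{equation}
Let $p_l$ be the Legendre polynomials on $[0,1]$, normalized by $p_l(0)=1$. Put
$$
\nu_l=l(l+1),\qquad\kappa_l^\pm=\sqrt{\nu_l\pm\sqrt{2\nu_l}},
$$
and let $K_0$ be the modified Bessel function of the second kind.

\begin{proposition}\label{prop:Adiabatic}
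As $L\to\infty$, the functions $f_L$ converge in $C^\infty_{loc}((0,\infty)\times(0,1))$ to
$$
f_\infty(x,y)=\sum_{l\geq2}\frac{2l+1}{\sqrt{2\nu_l}}\;p_l''(y)\,\Big(K_0(2\kappa_l^-\sqrt x)-K_0(2\kappa_l^+\sqrt x)\Big).
$$
\end{proposition}

The series converges with all derivatives, since $\kappa_l^\pm\sim l$ and the coefficients grow polynomially. The proof starts from a rough bound, for which any exponent less than $1$ would suffice.

\begin{lemma}\label{lem:Poincare}
For large $L$, every $\chi$ orthogonal to the affine functions satisfies $\|\chi\|_{L^4(P(L))}\leq CL^{3/4}\|\chi\|_L$.
\end{lemma}
\begin{proof}
Use $(s,y)\in[0,1]^2$ as coordinates, in which $Y$ is the second coordinate vector field, and put $A=s(1-s)$. Formula \eqref{eq:Calabi} gives
$$
\|\chi\|_L^2=\iint\Big(\sigma^{-1}A^2\chi_{ss}^2+2A\Theta_L\big(Y\chi_s-\tfrac n\sigma\chi_s\big)^2+\sigma\Theta_L^2(Y^2\chi)^2\Big)\,ds\,dy .
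$$
Therefore
$$
\iint\big(A^2\chi_{ss}^2+2A\Theta(Y\chi_s)^2+\Theta^2(Y^2\chi)^2\big)\leq CL\|\chi\|_L^2+CL^{-2}\iint A\chi_s^2 .
$$
Regard $\chi$ as an invariant function on $\dP^1\times\dP^1$. The left hand side is the quadratic form of the Lichnerowicz operator of the product metric. By ellipticity it controls the square of the $W^{2,2}$-norm of $\chi$, up to the projection of $\chi$ to the span of $1,s,y$. By assumption this projection is $O(L^{-1})\|\chi\|_{L^2}$. For large $L$ both error terms can be absorbed, and we get $\|\chi\|_{W^{2,2}}\leq CL^{1/2}\|\chi\|_L$. We conclude by the embedding $W^{2,2}\subset L^4$ and by $dx\,dy=\sigma\,ds\,dy$.
\end{proof}

\begin{proof}[Proof of the proposition]
\emph{Step 1: a priori bounds.} Choose the function $r$ to be independent of $L$ in the edge coordinates near each point of $\Sigma$, and equal to $1$ elsewhere. Then $\lambda=-\log r$ and the function $e$ of lemma \ref{lem:Model} are supported near $\Sigma$. We have $|e|\leq C/r$ uniformly in $L$, so that $e$ is bounded in $L^{4/3}$. Put $R_L=\Gamma_L-\lambda$. By \eqref{eq:Green} and lemma \ref{lem:Model}, 2., the function $\cL_LR_L+e$ is affine. Hence $R_L$ lies in $W^{4,4/3}\subset W^{2,2}$ on the surface, and $\langle R_L,\chi\rangle_L=-\int e\chi$ for $\chi$ orthogonal to the affine functions. Taking for $\chi$ the projection of $R_L$ and using lemma \ref{lem:Poincare}, we obtain
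\begin{equation}\label{eq:Apriori}
\|R_L\|_L\leq CL^{3/4}.
\end{equation}
By the same lemma, the $L^1$-norm of $\Gamma_L$ grows at most polynomially. Outside $\Sigma$, the function $\cL_L\Gamma_L$ is affine and of size $O(1/L)$. So \eqref{eq:Apriori} and interior elliptic estimates give
\begin{equation}\label{eq:Ck}
\|\Gamma_L''\|_{C^k(K)}\leq C_{k,K}\,L^{3/4}
\end{equation}
for all $k$ and all compact sets $K\subset(0,\infty)\times(0,1)$.

\emph{Step 2: the limit operator.} The tensor $H_\infty=x\,\partial_x\otimes\partial_x+\Theta\,\partial_y\otimes\partial_y$ describes $\dC\times\dP^1$, with $x=|z|^2$. Put $D_x=\partial_xx\partial_x$ and $D_y=\partial_y\Theta\partial_y$. Then $\partial_x^2x^2\partial_x^2=D_x^2$ and $\partial_y^2\Theta^2\partial_y^2=D_y^2+2D_y$, so that
$$
\cL_\infty=(D_x+D_y)^2+2D_y .
$$
As $D_yp_l=-\nu_lp_l$, this operator acts on the $l$-th Legendre component as
$$
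\big(D_x-(\kappa_l^-)^2\big)\big(D_x-(\kappa_l^+)^2\big).
$$
Here $D_x$ is one quarter of the Laplacian of $\dC$, and $\kappa_l^\pm>1$ for $l\geq2$.

Let $\vartheta\in C_c^\infty((0,\infty)\times(0,1))$. The function $\varphi=\partial_y^2\vartheta$ has no components with $l\leq1$. The Fourier transformation on $\dC$ gives a smooth solution $\chi$ of $\cL_\infty\chi=\varphi$ on $[0,\infty)\times[0,1]$ which has no such components either, and which decreases rapidly with all derivatives. The Green function of $\kappa^2-D_x$ with pole at $x=0$, for the measure $dx$, is $2K_0(2\kappa\sqrt x)$. Using partial fractions and $\int_0^1p_l^2=1/(2l+1)$, we find
$$
\chi(0,0)=\int\vartheta f_\infty .
$$

\emph{Step 3: convergence.} Let $\chi_L=\zeta(x/L)\chi$, where $\zeta$ is smooth, equal to $1$ on $[0,\frac14]$ and supported in $[0,\frac12]$. For large $L$, this is a smooth function on $P(L)$ which is orthogonal to the affine functions. Hence $\langle\Gamma_L,\chi_L\rangle_L=\chi(0,0)$. Since $\varphi-\cL_\infty\chi_L$ is smaller than any power of $1/L$, we also have
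$$
\int\vartheta\,\partial_y^2\Gamma_L=\int\Gamma_L\varphi=\langle\Gamma_L,\chi_L\rangle_\infty+O(L^{-1}).
$$
Measure tensors in the frame $\sqrt x\,\partial_x,\sqrt\Theta\,\partial_y$. On $\{x\leq L/2\}$, formula \eqref{eq:Calabi} shows that $H_L$ and $H_\infty$ are uniformly equivalent and differ by $O((1+x)/L)$. The function $|\lambda''|=O(1/r)$ is integrable. By the Cauchy-Schwarz inequality and \eqref{eq:Apriori},
$$
\big|\langle\Gamma_L,\chi_L\rangle_L-\langle\Gamma_L,\chi_L\rangle_\infty\big|\leq\frac CL\int(1+x)\,|\Gamma_L''|\,|\chi_L''|\leq\frac CL\big(1+\|R_L\|_L\big)\leq CL^{-1/4}.
$$
Thus $g_L=\partial_y^2\Gamma_L-f_\infty$ satisfies $\int\vartheta g_L=O(L^{-1/4})$ for every $\vartheta$. By the Banach-Steinhaus theorem, $g_L$ is locally $O(L^{-1/4})$ in some Sobolev norm of negative order. By \eqref{eq:Ck}, it is locally $O(L^{3/4})$ in Sobolev norms of arbitrarily high order. Interpolation gives $g_L\to0$ in $C^\infty_{loc}$. Finally,
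$$
f_L-\partial_y^2\Gamma_L=2ns\,\partial_x\partial_y\Gamma_L+n^2s^2\,\partial_x^2\Gamma_L
$$
tends to zero in $C^\infty_{loc}$ by \eqref{eq:Ck}, because $s$ and its derivatives are locally $O(1/L)$.
\end{proof}

\subsection{Differential transcendence of the limit}

Ostrowski proved that the exponents of a differentially algebraic Dirichlet series span a finite-dimensional vector space over $\dQ$. We need the same statement with $K_0$ in place of the exponential function.

\begin{lemma}\label{lem:Ostrowski}
Let $0<\kappa_1<\kappa_2<\ldots$ tend to infinity, and let $c_j\neq0$ satisfy $\sum|c_j|e^{-\kappa_jt_0}<\infty$ for some $t_0>0$. Suppose that $f(t)=\sum c_jK_0(\kappa_jt)$ satisfies an equation $F(t,f,f',\ldots,f^{(N)})=0$ for large $t$, where $F$ is a non-zero polynomial. Then the $\kappa_j$ span a finite-dimensional $\dQ$-vector space.
\end{lemma}
\begin{proof}
Let $\cA$ be the algebra of functions on $(0,\infty)$ generated by $t^{\pm1}$ and by all $e^{\kappa t}K_0(\kappa t)$ and $e^{\kappa t}K_0'(\kappa t)$ with $\kappa>0$. It is stable under $d/dt$. We claim that an element $a\in\cA$ which decays exponentially for $t\to+\infty$ is zero. By the asymptotic expansion of $K_0$, which is valid for $|\arg t|<3\pi/2$, the function $a$ extends holomorphically to the upper half plane with polynomial growth at $0$ and at $\infty$. For large $m$, the function $\widetilde a=a\,t^m(t+i)^{-2m}$ is thus bounded there and continuous up to the real line. Exponential decay gives $\int_\dR\log|\widetilde a|\,(1+t^2)^{-1}dt=-\infty$, which forces $\widetilde a=0$.

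Consider formal series $\sum_{\kappa\geq0}a_\kappa e^{-\kappa t}$ with $a_\kappa\in\cA$ and with only finitely many exponents below any bound. Put $f_j=c_jK_0(\kappa_jt)$, and let $\widehat f=\sum f_j$ be the corresponding formal series. The tail $\sum_{j\geq J}f_j$ and each of its derivatives is $O(e^{-\kappa_Jt})$. By the claim, $F(\widehat f)$ has no lowest non-zero term, that is, $F(\widehat f)=0$.

Replace $F$ by a non-zero polynomial of minimal degree in $f,\ldots,f^{(N)}$ with $F(\widehat f)=0$. Then the series $(\partial F/\partial f^{(i)})(\widehat f)$ do not all vanish. Let $\beta$ be the least exponent which occurs in any of them, and let $b_0,\ldots,b_N\in\cA$ be their coefficients at $\beta$. Take $j$ with $\kappa_j>\beta$, and put $f_{<j}=f_1+\ldots+f_{j-1}$. Replacing $\widehat f$ by $f_{<j}$ does not change the terms of exponent less than $\kappa_j$. So $\beta$ lies in the span $V_j$ of $\kappa_1,\ldots,\kappa_{j-1}$, and Taylor's formula gives
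$$
0=F(f_{<j})+e^{-\beta t}\sum_{i=0}^Nb_if_j^{(i)}+(\text{terms of exponent}>\beta+\kappa_j).
$$
All exponents of $F(f_{<j})$ lie in $V_j$. If $\kappa_j\notin V_j$, it follows that $\sum_ib_if_j^{(i)}=0$. This non-trivial linear differential equation does not depend on $j$, and the $f_j$ are linearly independent. Hence at most $N$ indices $j$ satisfy both $\kappa_j>\beta$ and $\kappa_j\notin V_j$.
\end{proof}

\begin{corollary}\label{cor:Limit}
For every $N$, we have $W_N(f_\infty)\not\equiv0$.
\end{corollary}
\begin{proof}
Fix a transcendental number $y\in(0,1)$, so that $p_l''(y)\neq0$ for all $l\geq2$, and put $t=2\sqrt x$. After collecting equal frequencies, $f_\infty(\cdot,y)$ is a series as in lemma \ref{lem:Ostrowski}. If $l$ is an odd prime, then the frequency $\kappa_l^+$ occurs only once and therefore survives. Indeed, $\kappa_m^+$ increases with $m$, and $\kappa_l^+=\kappa_m^-$ would make $\sqrt{2\nu_l}+\sqrt{2\nu_m}$ rational, whereas $\sqrt{2\nu_l}$ is irrational.

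Suppose that $W_N(f_\infty)\equiv0$. Since $\partial_x=(2/t)\partial_t$, the series satisfies a non-trivial polynomial differential equation in $t$. By the lemma, its frequencies span a finite-dimensional $\dQ$-vector space. They are algebraic numbers, so they lie in a single number field. This field contains $\sqrt{2l(l+1)}$ for every odd prime $l$. It is then ramified at every odd prime, which is impossible.
\end{proof}

\section{Extremal metrics without closed form}
\label{sec:Main}

We can now combine the two degenerations. Every compact smooth toric surface $X$ with $b_2(X)\geq3$ is obtained from a Hirzebruch surface by a sequence
$$
X=X_m\longrightarrow\ldots\longrightarrow X_1\longrightarrow X_0=\mathbb F_{|n|},\qquad m\geq1,
$$
of blow-ups of single fixed points (see \cite[section 2.5]{Fu}). We choose the coordinates $(x,y)$ as in section \ref{sec:Adiabatic}, with the first centre at the vertex $(0,0)$. Let $U_0=\cE(X_0)$ be the K\"ahler cone of $X_0$. By lemma \ref{lem:Uniform} and induction, the sufficiently small blow-ups of the classes in $U_{i-1}$ lie in one connected component of $\cE(X_i)$, which we denote by $U_i$.

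\begin{theorem}\label{theo:Main}
Let $X$ be a compact smooth toric surface.
\begin{enumerate}
\item Suppose that $b_2(X)\geq3$. Then the extremal metric in a very general class of $U_m$ has no closed form. More precisely, for all but countably many values of $y$, the function $x\mapsto H^{yy}(x,y)$ satisfies no algebraic differential equation.
\item All extremal K\"ahler metrics on $X$ have a closed form if and only if $X$ is $\dP^2$ or a Hirzebruch surface.
\item The del Pezzo surface of degree six has a family of K\"ahler metrics of constant scalar curvature, with two parameters besides the scale, whose very general member has no closed form.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item Fix $N$, and suppose that $U_m\subset Z_N(X_m)$. By \eqref{eq:Conv}, the inclusion $U_i\subset Z_N(X_i)$ implies $U_{i-1}\subset Z_N(X_{i-1})$. Hence $U_1\subset Z_N(X_1)$. For every $L$ and all small $\varepsilon$, the extremal potential of $P(L)_\varepsilon$ then satisfies $W_N(H_\varepsilon^{yy})\equiv0$. Since $\Theta_L$ depends only on $y$, formula \eqref{eq:Affine} gives
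$$
W_N\big(\varepsilon^{-1}(H_\varepsilon^{yy}-\Theta_L)\big)\equiv0 .
$$
Let $\varepsilon\to0$. By proposition \ref{prop:FirstOrder} and by \eqref{eq:Component} and \eqref{eq:Affine}, we obtain $W_N(f_L)\equiv0$. Now let $L\to\infty$. Proposition \ref{prop:Adiabatic} gives $W_N(f_\infty)\equiv0$, which contradicts corollary \ref{cor:Limit}.

By proposition \ref{prop:Analytic}, the set $Z_N(X)\cap U_m$ is therefore thin for every $N$. Consider a class outside the union of these sets. By lemma \ref{lem:Wronski}, its extremal metric has no closed form. Each of the non-zero analytic functions $W_N(H^{yy})$ vanishes identically on at most countably many horizontal segments, and this proves the second assertion.
\item On $\dP^2$ and on the Hirzebruch surfaces, the extremal metrics are the Fubini-Study metrics and those of Calabi, by theorem \ref{theo:Known}, 1. Their coefficients in action-angle coordinates are rational. All other toric surfaces have $b_2\geq3$, so that 1. applies.
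\item Take $n=0$ and $\Sigma=\{(0,0),(L,1)\}$. By lemma \ref{lem:Uniform}, the hexagons $P(L)_\varepsilon$ with $L>0$ and $0<\varepsilon<\varepsilon_0(P(L))$ form a connected open subset $U$ of an affine plane, consisting of extremal classes. They are centrally symmetric, so the affine function $S_{P(L)_\varepsilon}$ is constant. Propositions \ref{prop:FirstOrder} and \ref{prop:Adiabatic} hold for this set $\Sigma$. The argument of 1. thus shows that $Z_N(X)\cap U$ is thin in $U$ for all $N$. \qedhere
\end{enumerate}
\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item The rational classes are dense in $U_m$, and the sets $Z_N(X)$ are closed. Hence even for polarized surfaces there is no bound on the order and the degree of an autonomous differential equation for $H^{yy}$ which holds for all rational classes in an open subset of $U_m$.
\item On the blow-up of $\dP^1\times\dP^1$ at one point, extremal metrics are constructed in \cite{CLW} along a path of classes which joins the small blow-ups of the symmetric product class to the class of the conformally Einstein metric. That class therefore lies in $U_1$. By the theorem, the extremal metrics in almost all classes near it have no closed form.
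\end{enumerate}

\begin{thebibliography}{DHHKW}

\bibitem[Ab1]{Ab1} M.~Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. \textbf{9} (1998).

\bibitem[Ab2]{Ab2} M.~Abreu, \emph{K\"ahler geometry of toric manifolds in symplectic coordinates}, Fields Inst. Commun. \textbf{35} (2003).

\bibitem[AS]{AS} M.~Abreu and R.~Sena-Dias, \emph{Scalar-flat K\"ahler metrics on non-compact symplectic toric 4-manifolds}, Ann. Global Anal. Geom. \textbf{41} (2012).

\bibitem[Ap]{Ap} V.~Apostolov, \emph{The K\"ahler geometry of toric manifolds}, lecture notes, arXiv:2208.12493.

\bibitem[ACG]{ACG} V.~Apostolov, D.~M.~J.~Calderbank and P.~Gauduchon, \emph{Ambitoric geometry II: extremal toric surfaces and Einstein 4-orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[APS]{APS} C.~Arezzo, F.~Pacard and M.~Singer, \emph{Extremal metrics on blowups}, Duke Math. J. \textbf{157} (2011).

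\bibitem[Br]{Br} R.~Bryant, \emph{Bochner-K\"ahler metrics}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[BD]{BD} R.~S.~Bunch and S.~K.~Donaldson, \emph{Numerical approximations to extremal metrics on toric surfaces}, Handbook of geometric analysis, No.~1, International Press, 2008.

\bibitem[BHHPW]{BHHPW} T.~Buttsworth, W.~Hadden, E.~Heyes, D.~Platt and T.~Wiseman, \emph{The K\"ahler-Einstein metric on the third del Pezzo surface}, arXiv:2609.32655.

\bibitem[Ca1]{Ca1} E.~Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, 1982.

\bibitem[Ca2]{Ca2} E.~Calabi, \emph{Extremal K\"ahler metrics II}, Differential geometry and complex analysis, Springer, 1985.

\bibitem[CS]{CS} D.~M.~J.~Calderbank and M.~Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. \textbf{156} (2004).

\bibitem[CLS]{CLS} B.~Chen, A.-M.~Li and L.~Sheng, \emph{Uniform K-stability for extremal metrics on toric varieties}, J. Differential Equations \textbf{257} (2014).

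\bibitem[CC]{CC} X.~Chen and J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[CLW]{CLW} X.~Chen, C.~LeBrun and B.~Weber, \emph{On conformally K\"ahler, Einstein manifolds}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Do]{Do} S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002).

\bibitem[DHHKW]{DHHKW} C.~Doran, M.~Headrick, C.~Herzog, J.~Kantor and T.~Wiseman, \emph{Numerical K\"ahler-Einstein metric on the third del Pezzo}, Comm. Math. Phys. \textbf{282} (2008).

\bibitem[FLXY]{FLXY} J.~Fu, J.~Liu, Y.~Xiao and S.-T.~Yau, \emph{Explicit Ricci-flat metrics on Kummer K3 surfaces}, arXiv:2610.11077.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. \textbf{131}, 1993.

\bibitem[Gua]{Gua} D.~Guan, \emph{On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles}, Math. Res. Lett. \textbf{6} (1999).

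\bibitem[Gui]{Gui} V.~Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. \textbf{40} (1994).

\bibitem[He]{He} W.~He, \emph{On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[LS]{LS} C.~LeBrun and S.~R.~Simanca, \emph{On the K\"ahler classes of extremal metrics}, Geometry and global analysis (Sendai, 1993), Tohoku Univ., 1993.

\bibitem[Le]{Le} E.~Legendre, \emph{Toric geometry of convex quadrilaterals}, J. Symplectic Geom. \textbf{9} (2011).

\bibitem[Os]{Os} A.~Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. \textbf{8} (1920).

\bibitem[Siu]{Siu} Y.-T.~Siu, \emph{The existence of K\"ahler-Einstein metrics on manifolds with positive anticanonical line bundle and a suitable finite symmetry group}, Ann. of Math. \textbf{127} (1988).

\bibitem[Sz]{Sz} G.~Sz\'ekelyhidi, \emph{On blowing up extremal K\"ahler manifolds}, Duke Math. J. \textbf{161} (2012).

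\end{thebibliography}

\end{document}
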